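\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\BC{\mathbb C}
\def\BZ{\mathbb Z}
\def\BF{\mathbb F}
\def\CP{\mathcal P}
\def\CT{\mathcal T}
\def\ve{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Twisted Alexander polynomials of double twist knots]
{Twisted Alexander polynomials of double twist knots for parabolic representations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Morifuji and Tran on detecting the genus and fiberedness of double twist knots by twisted Alexander polynomials of parabolic representations. A separate elementary argument removes the primitive root hypothesis from their theorem. The genus and fibering conjecture of Dunfield, Friedl and Jackson therefore holds for all hyperbolic double twist knots.
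\end{abstract}

\maketitle

\section{Introduction}

Lin \cite{Li} and Wada \cite{Wa} refined the Alexander polynomial of a knot by twisting it with a linear representation of the knot group. When all representations are allowed, these invariants decide whether the knot is fibered and compute its genus, by theorems of Friedl and Vidussi \cite{FV1, FV2}. It is natural to ask whether one well chosen representation is enough.

Write $G_K=\pi_1(S^3\setminus K)$ for the group of a knot $K$. A representation $\rho:G_K\to SL_2(\BC)$ is \emph{parabolic} if its image is non-abelian and it sends meridians to matrices of trace $2$. Its twisted Alexander polynomial $\Delta_{K,\rho}(t)$ \emph{determines the genus} if its degree is $4g(K)-2$. It \emph{determines fiberedness} if it is monic exactly when $K$ is fibered. For a hyperbolic knot the holonomy has a parabolic lift $\rho_0$, and $\CT_K(t)=\Delta_{K,\rho_0}(t)$ is the hyperbolic torsion polynomial. Dunfield, Friedl and Jackson \cite{DFJ} conjectured that $\CT_K(t)$ always determines genus and fiberedness. Morifuji \cite{Mo} proved this for twist knots, and Morifuji and Tran \cite{MT} treated double twist knots. Later Agol and Dunfield \cite{AD} proved the genus statement for $\CT_K(t)$ on a class that contains all hyperbolic $2$-bridge knots.

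Our aim is a simple proof of the results of \cite{MT}. The double twist knot $J(k,2n)$, with $k>0$ and $n\in\BZ$, is the $2$-bridge knot with two twist regions of $k$ and $2n$ half twists, as in \cite[Figure 1]{MT}. Denote by $\CP_2$ the set of odd primes $p$ for which $2$ generates $(\BZ/p\BZ)^*$.

\begin{theorem}[\cite{MT}]\label{hyp}
If $K=J(k,2n)$ is hyperbolic, then $\CT_K(t)$ determines its genus. It also determines fiberedness when $k$ is odd, when $k=2$, and when $k=2m$ with $|4mn-1|\in\CP_2$.
\end{theorem}

This is the case $\rho=\rho_0$ of their main theorem.

\begin{theorem}[\cite{MT}]\label{main}
For $K=J(k,2n)$ and any parabolic representation $\rho$ of $G_K$:
\begin{enumerate}
\item $\Delta_{K,\rho}(t)$ determines the genus;
\item $\Delta_{K,\rho}(t)$ determines fiberedness when $k$ is odd, when $k=2$, and when $k=2m$ with $|4mn-1|\in\CP_2$.
\end{enumerate}
\end{theorem}

The proof in \cite{MT} computes the Riley polynomial of $K$, and then establishes five coprimality lemmas and an irreducibility criterion for it. We do not use that polynomial. We write the relations of $G_K$ as commutators with a meridian, which shows at once that the traces entering the leading coefficient of $\Delta_{K,\rho}(t)$ lie outside $[-2,2]$. This one fact gives all of Theorem \ref{main} except the case $|4mn-1|\in\CP_2$, which is a degree count in characteristic $2$.

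Whether the condition on $|4mn-1|$ is needed was asked in \cite[Remark 1.3]{MT}, and the fibering problem for $J(2m,2n)$ is recorded as open in \cite{Tr}, even for $\rho_0$. One further argument settles it.

\begin{theorem}\label{all}
For every $K=J(k,2n)$ and every parabolic representation $\rho$ of $G_K$, the polynomial $\Delta_{K,\rho}(t)$ determines fiberedness.
\end{theorem}

\begin{remark}
(1) Several of our intermediate statements are known, although all are proved below. The formula for the leading coefficient, the inequality $y>2$ for real $y$, and identities equivalent to \eqref{sym} are obtained in \cite{MT} by longer computations. Aso \cite{As} found the leading coefficient for all $2$-bridge knots and compared it with the untwisted one. That $y-2$ is a square in the trace field is known for all $2$-bridge knots; see Jo and Kim \cite[Proposition 5.5]{JK}.

(2) The idea of reducing modulo $2$ and comparing degrees is taken from \cite{MT}. The dihedral nature of this reduction goes back to Riley \cite{Ri}; see also \cite[Section 2.3]{RW}. Algebraic integers are used by Tran \cite{Tr} for the analogous fibering problem for the adjoint torsion polynomial.
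\end{remark}

Section \ref{par} locates the traces of a parabolic representation. Section \ref{tap} finds the extreme coefficients of $\Delta_{K,\rho}(t)$ and proves Theorem \ref{main} (1). Section \ref{fib} proves Theorem \ref{main} (2) and then Theorem \ref{all}. The last subsection is not needed for Theorem \ref{main}.

\section{Parabolic representations}\label{par}

Let $K=J(k,2n)$. We start from the standard presentation of Hoste and Shanahan \cite{HS}, in the form used in \cite{MT}:
$$G_K=\langle a,b\mid r\rangle,\qquad r=w^naw^{-n}b^{-1}.$$
Here $a,b$ are meridians, $w=(ba^{-1})^m(b^{-1}a)^m$ if $k=2m$, and $w=(ba^{-1})^mba(b^{-1}a)^m$ if $k=2m+1$. In terms of $c=ba^{-1}$, the relation and the word $w$ become
\begin{equation}\label{rel}
c=w^naw^{-n}a^{-1},\qquad
w=\begin{cases} c^ma^{-1}c^{-m}a, & k=2m,\\ c^{m+1}ac^{-m}a, & k=2m+1.\end{cases}
\end{equation}

Fix a parabolic representation $\rho$. Then $G_K$ is non-abelian, so $n\ne0$. If $k=1$, then $w=ba$ and $r$ is conjugate in the free group to $aw^{-n}aw^{n-1}$. This cyclic word is unchanged by $n\mapsto 1-n$, so \emph{for $k=1$ we may and do assume $n<0$}.

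Let $A,B,C,W$ be the images of $a,b,c,w$ under $\rho$. The unipotent matrices $A$ and $B$ do not commute, so they fix different lines. After a conjugation,
\begin{equation}\label{AB}
A=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad
B=\begin{bmatrix}1&0\\2-y&1\end{bmatrix},\qquad
C=\begin{bmatrix}1&-1\\2-y&y-1\end{bmatrix},
\end{equation}
where $y=\tr C\neq2$. The image of $\rho$ lies in $SL_2(\BZ[y])$. Put $\lambda=\tr W$.

\begin{lemma}\label{comm}
If $P\in SL_2(\BC)$, $\ve=\pm1$ and $Q=PA^{\ve}P^{-1}A^{-\ve}$, then
$$\tr Q-2=P_{21}^2=-\ve\, Q_{21}.$$
\end{lemma}

\begin{proof}
Let $(s,z)^T$ be the first column of $P$. Both equalities can be read off from
$$Q=\begin{bmatrix}1-\ve sz&\ve s^2\\-\ve z^2&1+\ve sz\end{bmatrix}\begin{bmatrix}1&-\ve\\0&1\end{bmatrix}.\qedhere$$
\end{proof}

The Chebyshev polynomials are given by $S_{-1}=0$, $S_0=1$ and $S_{j+1}(z)=zS_j(z)-S_{j-1}(z)$. Thus $S_j\in\BZ[z]$ is monic of degree $j$ for $j\ge0$. For $P\in SL_2(\BC)$ and $j\ge 0$, the Cayley--Hamilton theorem gives $(P^{\pm j})_{21}=\pm S_{j-1}(\tr P)P_{21}$.

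\begin{proposition}\label{traces}
One has $y\notin[-2,2]$. If $k=2m$, then also $\lambda\notin[-2,2]$, and
\begin{equation}\label{sym}
\lambda-2=(y-2)^2S_{m-1}^2(y),\qquad y-2=(\lambda-2)^2S_{|n|-1}^2(\lambda).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{rel} and Lemma \ref{comm}, $y-2=(W^n)_{21}^2$. If $y$ is real, then $W$ is a real matrix, so $y>2$.

Let $k=2m$. Lemma \ref{comm} with $P=C^m$ and $\ve=-1$ gives $\lambda-2=(C^m)_{21}^2=W_{21}$. Since $C_{21}=2-y$, the formula for powers yields both identities in \eqref{sym}. The second shows that $\lambda\neq 2$, and that $y$ is real if $\lambda$ is. In that case the first gives $\lambda>2$.
\end{proof}

\section{Twisted Alexander polynomials}\label{tap}

\subsection{The extreme coefficients}

Grade the ring $\BZ[G_K]$ by $\deg a=\deg b=1$, and let $\Phi$ be the linear extension of $x\mapsto t^{\deg x}\rho(x)$, $x\in G_K$. Write $\partial$ for the Fox derivative $\partial/\partial b$, with values in $\BZ[G_K]$. Wada's invariant \cite{Wa} is
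$$\Delta_{K,\rho}(t)=\frac{\det\Phi(\partial r)}{\det\Phi(1-a)}=\frac{\det\Phi(\partial r)}{(1-t)^2},$$
defined up to a power of $t^2$. It is a Laurent polynomial because $\rho$ is non-abelian \cite{KM}. Its degree is the difference of its extreme exponents, and it is monic if its top coefficient is $1$.

Sending $a$ and $b$ to $t$ in $\partial r$ gives the classical Alexander polynomial, up to $\pm t^i$. For an alternating knot, and so for $K$, this polynomial has degree $2g(K)$ \cite{Cr, Mu1}, and its top coefficient is $\pm1$ if and only if the knot is fibered \cite{Mu2}.

For $j\ge0$ put $[x]_j=1+x+\dots+x^{j-1}$ and $[x]_{-j}=-x^{-j}[x]_j$. Then $\partial(x^j)=[x]_j\,\partial x$ for all $j\in\BZ$. For $j\geq1$ define a monic polynomial $N_j\in\BZ[z]$ of degree $j-1$ by
$$N_j(\gamma+\gamma^{-1})=[\gamma]_j\,[\gamma^{-1}]_j .$$
Thus $N_1=1$, and $\det[P]_{\pm j}=N_j(\tr P)$ for $P\in SL_2(\BC)$.

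\begin{lemma}\label{N}
If $z\in\BC\setminus[-2,2]$, then $N_j(z)\ne0$ for $j\ge1$, and $N_j(z)\ne1$ for $j\ge2$.
\end{lemma}

\begin{proof}
Write $z=\gamma+\gamma^{-1}$, so that $|\gamma|\ne1$ and $(z-2)N_j(z)=\gamma^j+\gamma^{-j}-2$. Then $N_j(z)=0$ forces $\gamma^j=1$, and $N_j(z)=1$ forces $\gamma^j=\gamma^{\pm1}$.
\end{proof}

Define positive integers $g,\mu,\nu$ and a number $h$ by
$$(g,\mu,\nu)=\begin{cases}(1,\,m,\,|n|), & k=2m,\\ (n,\,m,\,1), & k=2m+1,\ n>0,\\ (|n|,\,m+1,\,1), & k=2m+1,\ n<0,\end{cases}
\qquad h=N_\mu(y)\,N_\nu(\lambda).$$

\begin{proposition}\label{coeff}
The knot $K$ has genus $g$, and it is fibered if and only if $\mu=\nu=1$. Up to a power of $t$,
$$\Delta_{K,\rho}(t)=h+\dots+h\,t^{4g-2}.$$
\end{proposition}

\begin{proof}
Since $\partial a=0$ and $\partial c=1$, the product rule and \eqref{rel} give
$$\partial r=(1-b)\,[w]_n\,\partial w-1,\qquad
\partial w=\begin{cases}[c]_m-wa^{-1}[c]_m, & k=2m,\\ [c]_{m+1}-wa^{-1}[c]_m, & k=2m+1.\end{cases}$$
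Here $\deg c=0$, while $\deg w$ is $0$ for even $k$ and $2$ for odd $k$. Using $[c]_{m+1}=1+c[c]_m$, we read off the extreme homogeneous parts of $\partial r$:
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cc|cc}
 & \text{lowest part} & \text{degree} & \text{highest part} & \text{degree}\\ \hline
k=2m & -[w]_n\,wa^{-1}[c]_m & -1 & -b\,[w]_n[c]_m & 1\\
k=2m+1,\ n>0 & c\,[c]_m & 0 & bw^na^{-1}[c]_m & 2n\\
k=2m+1,\ n<0 & -w^n[c]_{m+1} & 2n & -[c]_{m+1} & 0
\end{array}$$
In each row the two degrees differ by $2g$. Under $a,b\mapsto1$ each of these parts becomes $\pm\mu\nu$. So the Alexander polynomial has degree $2g$ and top coefficient $\pm\mu\nu$, which proves the first assertion. Under $\rho$ each part becomes a matrix of determinant $h$. So $\det\Phi(\partial r)=h+\dots+h\,t^{4g}$ up to a power of $t$, and we divide by $(1-t)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (1)}

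Recall that $\nu=1$ for odd $k$. Hence Proposition \ref{traces} and Lemma \ref{N} give $h\ne0$ in all cases. By Proposition \ref{coeff}, $\Delta_{K,\rho}(t)$ has degree $4g(K)-2$ and top coefficient $h$. \qed

\section{The fibering problem}\label{fib}

\subsection{Proof of Theorem \ref{main} (2)}\label{short}

If $K$ is fibered, then $\mu=\nu=1$ and $h=1$. Conversely, suppose $h=1$. If one of $\mu,\nu$ equals $1$, then so does the other, by Proposition \ref{traces} and Lemma \ref{N}, and $K$ is fibered. This covers odd $k$ and $k=2$. What remains is to exclude the situation
\begin{equation}\label{bad}
k=2m,\qquad m\ge2,\qquad \nu=|n|\ge2,\qquad N_m(y)N_\nu(\lambda)=1.
\end{equation}
In this situation \eqref{sym} shows that $y$ is a root of
$$H(z)=N_m(z)\,N_\nu\big(2+(z-2)^2S_{m-1}^2(z)\big)-1\in\BZ[z],$$
which is monic of degree $(m-1)+2m(\nu-1)=2m\nu-m-1$. Hence $y$ is an algebraic integer, and there is a ring homomorphism $\BZ[y]\to\overline{\BF}_2$, written $x\mapsto\bar x$.

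Now let $p=|4mn-1|\in\CP_2$. The matrices $\bar A$ and $\bar B$ are involutions, so conjugation by $\bar A$ inverts $\bar C$. Then \eqref{rel} gives $\bar W=\bar C^{2m}$ and $\bar C=\bar C^{4mn}$. As $\bar C\ne I$ by \eqref{AB}, the matrix $\bar C$ has odd prime order $p$, and $\bar y=\zeta+\zeta^{-1}$ for a primitive $p$th root of unity $\zeta$. The degree of $\zeta$ over $\BF_2$ is the order of $2$ modulo $p$, namely $p-1$. So the degree of $\bar y$ is at least $(p-1)/2\ge2m\nu-1>\deg H$. This contradicts $H(\bar y)=0$, and Theorem \ref{main} is proved. \qed

\subsection{Proof of Theorem \ref{all}}

We exclude \eqref{bad} with no assumption on $|4mn-1|$. Put $u=y-2$ and $v=\lambda-2$. A congruence will make $|uv|$ large for some Galois conjugate of $\rho$, and an estimate will show that this is impossible.

By Proposition \ref{traces} we can write $y=2\cosh2\alpha$ and $\lambda=2\cosh2\beta$ with $\re\alpha,\re\beta>0$. Then $u=4\sinh^2\alpha$ and $v=4\sinh^2\beta$. Set
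$$F_1=\frac{\sinh^2m\alpha}{\sinh^2\alpha},\quad E_1=\frac{\cosh^2m\alpha}{\cosh^2\alpha},\quad
F_2=\frac{\sinh^2\nu\beta}{\sinh^2\beta},\quad E_2=\frac{\cosh^2\nu\beta}{\cosh^2\beta}.$$
We have $F_1=N_m(y)$ and $F_2=N_\nu(\lambda)$, so $F_1F_2=1$. Since $S_{j-1}(2\cosh z)=\sinh jz/\sinh z$, we also have $E_1F_1=S_{m-1}^2(y)$ and $E_2F_2=S_{\nu-1}^2(\lambda)$. In particular $E_1,E_2\in\BZ[y]$. The identities \eqref{sym} read $v=u^2E_1F_1$ and $u=v^2E_2F_2$, so
\begin{equation}\label{mult}
uvE_1E_2=1,\qquad uF_1=v^2E_2.
\end{equation}
Finally, $\sinh^2z+1=\cosh^2z$ gives
\begin{equation}\label{add}
uF_1+4=(u+4)E_1,\qquad vF_2+4=(v+4)E_2.
\end{equation}

\begin{lemma}\label{cong}
Under \eqref{bad}, $(uv-1)/4$ is a nonzero algebraic integer.
\end{lemma}

\begin{proof}
We saw in Subsection \ref{short} that $y$ is an algebraic integer. By \eqref{mult}, $u$ and $v$ are units of $\BZ[y]$. So \eqref{add} gives $E_i\equiv F_i$ modulo $4\BZ[y]$, and $1=uvE_1E_2\equiv uv$.

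Suppose $uv=1$. Then $E_1E_2=1$, and multiplying the two equations \eqref{add} gives $uF_1+vF_2=u+v$. The pairs $(uF_1,vF_2)$ and $(u,v)$ now have the same sum and the same product, so they agree up to order. Hence so do $(\cosh2m\alpha,\cosh2\nu\beta)$ and $(\cosh2\alpha,\cosh2\beta)$. As $\cosh z$ determines $|\re z|$, we get $m\re\alpha+\nu\re\beta=\re\alpha+\re\beta$, which is absurd.
\end{proof}

\begin{lemma}\label{small}
Under \eqref{bad}, $|uv|<3$.
\end{lemma}

\begin{proof}
For $x=\re z\ge0$, both $|\sinh z|$ and $|\cosh z|$ lie in $[\sinh x,\cosh x]$, and their squares add up to $\cosh2x$.

Suppose $|uv|\ge3$. The equations \eqref{sym} and $F_1F_2=1$ are symmetric under the exchange of $(y,m)$ and $(\lambda,\nu)$, so we may assume $|F_2|\le1$. From
$$|F_2|\,|\sinh\beta|^2+|E_2|\,|\cosh\beta|^2=\cosh(2\nu\re\beta)>|\sinh\beta|^2+|\cosh\beta|^2$$
we get $|E_2|>1$. Hence \eqref{mult} and $m\geq2$ give
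$$\frac13>|E_1|\ge\frac{\sinh^2(2\re\alpha)}{\cosh^2(\re\alpha)}=4\sinh^2(\re\alpha),$$
so $|u+4|\le4\cosh^2(\re\alpha)<13/3$. Put $X=uF_1=v^2E_2$. By \eqref{add},
\begin{equation}\label{X}
|X+4|<\frac{13}{9},\qquad X=v^2\,\frac{4+vF_2}{4+v}.
\end{equation}
In particular $|v|^2<|X|<49/9$, so $|vF_2|\le|v|<7/3$.

If $\nu=2$, then $F_2=v+4$ has modulus greater than $1$. Thus $\nu\ge3$, and
$$|\re\sinh\beta|\le\sinh(\re\beta)\le\tfrac13\sinh(\nu\re\beta)\le\tfrac13|\sinh\nu\beta|\le\tfrac13|\sinh\beta|.$$
So $\sinh\beta$ makes an angle of at most $\arcsin\frac13$ with the imaginary axis. Take arguments in $(-180^\circ,180^\circ]$. Since $v^2=16\sinh^4\beta$, the formula for $X$ in \eqref{X} gives
$$|\arg X|\le4\arcsin\tfrac13+2\arcsin\tfrac7{12}<4\cdot20^\circ+2\cdot36^\circ=152^\circ.$$
But the inequality in \eqref{X} gives $|\arg X|\ge180^\circ-\arcsin\frac{13}{36}>158^\circ$, a contradiction.
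\end{proof}

Assume \eqref{bad}. Replacing $y$ in \eqref{AB} by any of its Galois conjugates gives another parabolic representation satisfying \eqref{bad}. By Lemma \ref{small}, every conjugate of $(uv-1)/4$ therefore has modulus less than $1$. By Lemma \ref{cong}, the product of these conjugates is a nonzero integer. This contradiction proves Theorem \ref{all}. \qed

\end{document}
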